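# Driven coupled Morse oscillators: breaking the undriven bond by Arnold diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on two kinetically coupled Morse oscillators has shown that a laser field and intramolecular vibrational energy redistribution (IVR) can together dissociate a molecule that neither can dissociate alone. We prove that such cooperative dissociation occurs for arbitrarily weak field and coupling, and that it can be bond selective. A monochromatic field acts only on the weaker bond, which stays close to a deeply bound level for all time. Meanwhile Arnold diffusion carries the stronger bond from the bottom of its well into the continuum. The result holds for almost all field frequencies and dipole parameters of the model, when the coupling $\varepsilon$ is small enough for the given field. Within the family of trajectories that we construct, the fraction that survives a time $K/\varepsilon^2$ tends to zero as $K$ grows. No resonance and no pairwise noble frequency ratio blocks the transport.

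## I. Introduction

Energy deposited in one bond of a molecule does not stay there, and for this reason IVR is usually regarded as an obstacle to laser control [1]. Can it be put to work instead? A standard test is hydrogen cyanide, where the aim is to break the strong C≡N bond while the weak C–H bond remains quiet [2,3].

Sethi and Keshavamurthy [4] examined the interplay of IVR and driving in a minimal model of this molecule: two kinetically coupled Morse oscillators, with a monochromatic field acting on the CH mode. Their trajectories showed CH dissociation when both the field and the coupling were present, and essentially none otherwise. They associated the dynamics with hubs in frequency ratio space and, following Martens, Davis and Ezra [5], suggested that pairwise noble frequency ratios act as barriers. They did not attempt to break the CN bond, and they left Arnold diffusion in the model open. Later numerical work has clarified the roles of resonance junctions [1,6] and of partial barriers in higher dimensions [7]. Such computations cannot decide whether the cooperative effect survives as the field and coupling become weak.

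On the rigorous side, the driven Morse oscillator is known to be chaotic near its dissociation threshold [8,9], and related analyses exist for atom–surface scattering [10]. Much is also known about Arnold diffusion [11] when a chaotic system is weakly coupled to an integrable one [12–14]. Gelfreich and Turaev [15] proved drift across a compact cylinder for generic analytic perturbations, given a transverse homoclinic channel. Diffusive behaviour on the time scale $\varepsilon^{-2}$ has been studied for a generalized Arnold example away from resonances [16] and for the restricted three-body problem [17,18]. A recent preprint [19] treats generic analytic autonomous systems, but not periodic driving or finite-dimensional families.

Three obstacles separate these results from the molecular problem. First, the chaos must be found deep in the CH well, where it is exponentially weak. Second, the coupling is fixed by the masses and cannot be chosen generic, yet it must transfer energy at every CN energy. Third, the trajectories must pass the dissociation threshold, where the phase space is noncompact and resonances accumulate.

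In this work we overcome all three. To our knowledge, this is the first proof of Arnold diffusion in the model of Ref. [4], and the first proof that an arbitrarily weak unchirped field can break its stronger bond selectively. Section II states the result. Section III constructs the relevant phase space structures and proves it. Section IV concludes. The paper is entirely analytical.

## II. Preliminaries: model Hamiltonian and motivation

Choose units in which the CH oscillator has unit mass, unit range and unit harmonic frequency, and rescale the CN coordinate to unit mass. The Hamiltonian of Ref. [4] becomes

$$H=H_x+H_y-\varepsilon p_xp_y, \tag{1}$$

where

$$H_x=\tfrac12p_x^2+\tfrac12e^{-2x}-e^{-x}-\lambda\mu(x)\cos\omega t,$$

$$H_y=\tfrac12p_y^2+W(y),\qquad W(y)=D\,(e^{-2\zeta y}-2e^{-\zeta y}).$$

Here $x$ and $y$ are the CH and CN displacements, $\varepsilon=\sqrt{M_{CH}M_{CN}}/M_C$, and $D=D_{CN}/2D_{CH}$. The field period is $T=2\pi/\omega$.

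The dipole is $\mu(x)=e^{-\eta x}P(x)$, with $P$ a polynomial of degree at most $d$. The parameter space is

$$\Pi=\{(\omega,\eta,P):\ 0<\omega<1,\ 0<\eta<2\}.$$

The condition $\eta<2$ says that the field never overwhelms the repulsive wall. The dipoles of Refs. [3,4] have $d=4$ and a root at minus the equilibrium bond length. Those with a simple root there fill an open set of quartics, so "almost all" has the same meaning in their parametrization.

We write $z=(x,p_x)$, $w=(y,p_y)$, and $h$ for the value of $H_x$. The zeroth-order frequencies are $\Omega_{CH}=\sqrt{-2h}$ and $\Omega_{CN}=\zeta\sqrt{-2H_y}$. The set $\mathcal B=\{H_y<0\}$ of bound CN states has finite area $|\mathcal B|$. The free CH motion of frequency $\Omega$ is

$$e^{x}=\frac{1-\sqrt{1-\Omega^2}\cos\varphi}{\Omega^2},\qquad \dot\varphi=\Omega . \tag{2}$$

### A. Motivation and main result

The idea is to hold the CH mode in the chaotic layer of the resonance $\Omega_{CH}=\omega$. There it converts the monochromatic field into an irregular force on the CN mode. By the choice of $\omega$, this resonance can be placed at any depth in the well.

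Define the escape region by

$$\mathcal E=\{p_y>0,\ I>0\},\qquad I=\tfrac12(1-\varepsilon^2)p_y^2-4De^{-\zeta(y+\varepsilon x)}. \tag{3}$$

**Theorem.** *Fix $D,\zeta>0$ and $d\ge0$. There is a closed set of measure zero in $\Pi$ outside which the following holds. There are $\lambda_1,C_1>0$ such that, for every $\lambda\in(0,\lambda_1)$ outside a discrete subset and every sufficiently small $\varepsilon>0$, Eq. (1) has a family of solutions labelled continuously by*

$$(\mathbf a,w_0)\in\{0,1\}^{\mathbb N}\times\mathcal B,\qquad w(0)=w_0,$$

*with these properties.*

1. *Every solution of the family satisfies $|\Omega_{CH}(t)-\omega|\le C_1\sqrt\lambda$ for all $t\geq0$.*
2. *A solution of the family that enters $\mathcal E$ stays there, and $y(t)\to\infty$ at least linearly.*
3. *Choose $\mathbf a$ by fair coin tosses and $w_0$ uniformly in $\mathcal B$. The probability $\mathcal S_\varepsilon(t)$ of not having entered $\mathcal E$ by time $t$ satisfies*

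$$\lim_{K\to\infty}\ \limsup_{\varepsilon\to0}\ \mathcal S_\varepsilon(K/\varepsilon^2)=0. \tag{4}$$

The cooperative effect follows. As in Ref. [4], we now count a bond as broken once it exceeds a prescribed length.

**Corollary.** *Let $D>1/2$, so that CN is the stronger bond. Take parameters as in the theorem, with $\lambda$ small. Fix a small $\beta>0$ and any length $y_*$. For all small $\varepsilon$ there is a nonempty open set of initial conditions with $H_y<-D+\beta$ whose trajectories reach $y>y_*$ in a time $O(\varepsilon^{-2})$, keeping $|\Omega_{CH}-\omega|\le 2C_1\sqrt\lambda$. If either $\varepsilon$ or $\lambda$ is set to zero, both bonds remain bounded forever for these initial conditions.*

*Proof.* The states with $H_y<-D+\beta$ have positive probability, so by Eq. (4) one of them enters $\mathcal E$ in a time $O(\varepsilon^{-2})$. In $\mathcal E$ it reaches $y_*$ in a bounded time (Sec. III D). Continuous dependence on initial conditions gives the open set.

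For $\lambda=0$ the conserved energy is $-D-\omega^2/2+O(\beta+\sqrt\lambda+\varepsilon)$, which is below both dissociation thresholds. For $\varepsilon=0$, $H_y$ is conserved, and Moser's invariant curves on either side of the resonance confine the CH mode. ∎

## III. Phase space structures and transport along the resonance

### A. Constructing the resonance channel

In this subsection and the next, $\varepsilon=0$. Let $G$ be the map between successive outer turning points of the CH mode. We use the coordinates $\vartheta=\omega t$ and $v=\sqrt{-2h}/\omega$, and subtract $2\pi$ from $\vartheta$ at each return. The map is analytic and preserves $\oint h\,d\vartheta$.

Integrating $\dot h=\lambda\omega\mu\sin\omega t$ along Eq. (2) gives

$$\vartheta'=\vartheta+2\pi(v^{-1}-1)+O(\lambda),\qquad v'=v+\frac{\lambda\mu_1}{\omega^2}\sin\vartheta+O(\lambda|v-1|+\lambda^2).$$

Here $\mu_1=\int_{-\pi}^{\pi}\mu(x(\varphi))\cos\varphi\,d\varphi$, evaluated at $\Omega=\omega$. We discard the null set $\mu_1=0$. A time shift by $T/2$ reverses the sign of $P$, so we may assume $\mu_1>0$.

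With $\kappa=\sqrt{2\pi\lambda\mu_1}/\omega$ and $q=2\pi(v^{-1}-1)/\kappa$, the map reads

$$G(\vartheta,q)=(\vartheta,q)+\kappa\,[(q,-\sin\vartheta)+\mathcal R], \tag{5}$$

where $\mathcal R=O(\kappa)$ in $C^1$ on $|q|\le3$.

Call $G$ *pendulum-like* if $\kappa$ and $\|\mathcal R\|_{C^1}$ are less than a sufficiently small absolute constant. Then $G^{\lfloor1/\kappa\rfloor}$ is $C^1$-close to the time-one map of the pendulum. Hence $G$ has a saddle $O$ near $(\pi,0)$, and compact pieces of its invariant manifolds are $C^1$-close to the pendulum separatrices [20]. Over $|\vartheta|\le1$, the upper unstable and stable branches are graphs $q^u,q^s$ close to $2\cos(\vartheta/2)$. The splitting $\Delta=q^u-q^s$ is analytic in $\vartheta$ and in all the parameters.

Because $\Delta$ is exponentially small, first-order perturbation theory does not show that it is nonzero. We use analytic continuation in the parameters instead.

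**Lemma 1.** *Outside a closed null subset of $\Pi$, one has $\Delta\not\equiv0$ for all small $\lambda>0$ outside a discrete set.*

*Proof. Step 1: one example suffices.* Let $\mathcal U$ be the set of $(\omega,\eta,P,\lambda)$ with $\mu_1>0$ such that $G$ is pendulum-like for all field strengths in $(0,\lambda]$. This set is open, and its fibres in $\lambda$ are nonempty intervals starting at $0$.

For fixed $(\omega,\eta)$, the condition $\mu_1>0$ defines a half-space of polynomials. It contains $P=1$, because $e^{-\eta x(\varphi)}$ decreases with $|\varphi|$. Therefore $\mathcal U$ is connected.

Suppose that $\Delta\not\equiv0$ at one point of $\mathcal U$. By analyticity and Fubini's theorem, the points $(\omega,\eta,P)$ at which $\Delta$ vanishes for all $\vartheta$ and $\lambda$ form a relatively closed null set. At every other point, the values of $\lambda$ with $\Delta\equiv0$ are isolated.

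*Step 2: a low-frequency limit.* Take $\mu=e^{-x}$ and $\lambda=\nu\omega$. Put $b=1+\lambda\cos\omega t$, $u=e^x$, $\Omega=\omega v$ and $b_1=\sqrt{b^2-\Omega^2}$. The exact equations are

$$\dot u^2=-\Omega^2u^2+2bu-1,\qquad \ddot u=b-\Omega^2u,\qquad \dot\Omega=\dot b/(\Omega u).$$

Define $\varphi$ by $\Omega^2u=\Gamma:=b-b_1\cos\varphi$ and $\Omega\dot u=b_1\sin\varphi$. Differentiation gives $\dot\varphi=\Omega+\dot b\,b\sin\varphi/(b_1\Gamma)$. Thus $G$ is obtained by integrating, from $\varphi=-\pi$ to $\pi$,

$$\frac{d\vartheta}{d\varphi}=\frac1Z,\qquad \frac{dv}{d\varphi}=-\frac{\nu\omega v\sin\vartheta}{\Gamma Z},\qquad Z=v-\frac{\nu\omega\, b\sin\vartheta\sin\varphi}{b_1\Gamma}. \tag{6}$$

Let $(\nu,\vartheta,v)$ range over a small fixed complex neighbourhood of $\{0\}\times\mathbb R\times\{1\}$. Since $\Gamma=\Omega^2/(b+b_1)+b_1(1-\cos\varphi)$, we have $|\Gamma|\ge c(\omega^2+\varphi^2)$ for small $\omega$. Hence $\int\omega|\Gamma|^{-1}d\varphi$ is bounded, and $|Z-v|\le C|\nu|\omega/(\omega+|\varphi|)$.

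It follows that $G-\mathrm{id}$ is holomorphic and bounded on a complex neighbourhood independent of $\omega$. Moreover $\mu_1=2\pi\omega\sqrt{(1-\omega)/(1+\omega)}$, so $\kappa^2\asymp\nu$. Cauchy's estimates give $\mathcal R=O(\sqrt\nu)$ uniformly in $\omega$. There is therefore a $\nu_0>0$ such that these parameters lie in $\mathcal U$ for $0<\nu\le\nu_0$ and all small $\omega$.

Now fix real data and let $\omega\to0$. In $|\varphi|>S\omega$ the total change of $v$ is $O(1/S)$, and $\int|Z-v|\,d\varphi\to0$. So the collision with the wall occurs at the phase $\alpha=\vartheta+\pi/v$. On the scale $\varphi=\omega\xi$ the phase is frozen, and Eq. (6) tends to

$$\frac{dv}{d\xi}=-\frac{2\nu v\sin\alpha}{v(v^2+\xi^2)-2\nu\xi\sin\alpha}.$$

This equation conserves $v^2+4\nu\sin\alpha\,\arctan(\xi/v)$, so a collision lowers $v^2$ by $4\pi\nu\sin\alpha$.

By Vitali's theorem, $G$ converges with its derivatives to a map of Kepler type [21]. In terms of collision phases the limit is

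$$v_{n+1}^2=v_n^2-4\pi\nu\sin\alpha_n,\qquad \alpha_{n+1}=\alpha_n+2\pi(v_{n+1}^{-1}-1). \tag{7}$$

Decreasing $\nu_0$ if necessary, the limit is pendulum-like for $\nu\le\nu_0$, and $\Delta$ converges to its splitting $\Delta_0$. It remains to show that $\Delta_0\not\equiv0$ for some $\nu\le\nu_0$.

*Step 3: the limit map splits.* For every $\nu>0$, the points $(\alpha,v)=(0,1)$ and $(2\pi,1)$ are saddles with positive multipliers. Consider the unstable branch that leaves $(0,1)$ to the right. Call $\nu$ *connecting* if every orbit on this branch is defined for all $n$, with $\alpha_n$ nondecreasing and at most $2\pi$.

On such an orbit $1/2\le v_n\le1$, so the connecting values form a closed subset of $(0,\infty)$. Also $v_n\to1$, so $\alpha_n$ tends to $\pi$ or $2\pi$. The first limit is impossible, because $v_n$ decreases while $0<\alpha_n<\pi$. Hence the orbit converges to $(2\pi,1)$. It has $v_n<1$ throughout, since $v_n$ first decreases and then increases towards $1$ without reaching the fixed point.

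The branch then contains a point with $\alpha=\pi/2$. At that point $v^2\le1$ is lowered by $4\pi\nu$. Thus every connecting value satisfies $\nu<1/(4\pi)$, an obstruction of converse KAM type [22].

Suppose that $\Delta_0\equiv0$ for all $\nu\le\nu_0$. These values are then connecting. Let $\nu_*$ be the largest number such that all of $(0,\nu_*]$ is connecting. By Dini's theorem, at $\nu_*$ some fixed iterate of a fundamental arc of the branch lies close to $(2\pi,1)$.

The signed distance of this iterate from the local stable manifold is analytic in $\nu$. It vanishes just below $\nu_*$, where the orbits are monotone and so remain near the saddle. It therefore vanishes just above $\nu_*$ as well. The finitely many intermediate iterates keep $v_n<1$ by continuity. So values just above $\nu_*$ are connecting, a contradiction. ∎

The passage from splitting to transversality is classical [23]. We include the argument to locate the resulting orbit.

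**Lemma 2.** *If $\Delta\not\equiv0$, then $O$ has a transverse homoclinic orbit that stays in $|q|\le3$ and contains a point with $q>1$.*

*Proof.* By exactness, the net area between the two graphs over a fundamental interval is zero. Hence $\Delta$ has a zero of odd order $l$. If $l=1$ we are done.

Otherwise use Moser's normal form near $O$ [24], namely $(r,s)\mapsto(rU(rs),s/U(rs))$ with $U(0)=\Lambda>1$. The crossing gives an unstable arc $r\simeq c(s-s_0)^l$ and a stable arc $s\simeq c'(r-r_0)^l$. Near $r=r_0$, the $n$th image of the first arc is a graph of height $\asymp\Lambda^{-n}$ and slope $O(\Lambda^{-n})$. It meets the second arc at a point where that arc has slope $\asymp\Lambda^{-n(l-1)/l}$.

For large $n$ this intersection is transverse. Its orbit follows the original homoclinic loop twice. ∎

Let $z_O(t)$ be the $T$-periodic solution through $O$, and let $z_H(t)$ be this homoclinic solution. Both satisfy $\Omega_{CH}=\omega+O(\sqrt\lambda)$. The difference $\delta p(t)=p_H(t)-p_O(t)$ of their momenta decays exponentially as $t\to\pm\infty$.

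### B. Role of the complex-time singularities

The effect of one homoclinic excursion on the CN mode is described by the Melnikov potential [25]

$$L(w)=\int_{-\infty}^{\infty}\delta p(t)\,p_y(t;w)\,dt, \tag{8}$$

where $p_y(t;w)$ is the free CN momentum with initial state $w$. If $L$ were constant on even one CN energy curve, the first-order energy transfer would stop there.

To exclude this we use the principle that high-frequency spectra are governed by singularities in complex time [26]. In the Morse problem the nearest singularities all have the same residue, so they cannot cancel.

**Lemma 3.** *For small $\lambda$, the function $Q_\tau(t)=\sum_{j\in\mathbb Z}\delta p(t+j\tau)$ is nonconstant for every $\tau>0$.*

*Proof.* Let $t_n$ be the inner turning times of $z_O$ or $z_H$, and let $h_n$ be the corresponding energies. For $\lambda=0$, the right side of Eq. (2) has simple zeros at $t_n\pm i\sigma(h_n)$, where

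$$\sigma=\Omega^{-1}\operatorname{artanh}\Omega,\qquad d\sigma/dh<0.$$

We claim that for small $\lambda$ there is a point

$$t_n^*=t_n+i\sigma(h_n)+O(\lambda),$$

depending continuously on $(t_n,h_n)$, with two properties:

- The solution is holomorphic on the rectangle $|\mathrm{Re}\,t-t_n|\le2T/3$, $|\mathrm{Im}\,t|\le\mathrm{Im}\,t_n^*$, except at $t_n^*$ and its conjugate.
- $(t-t_n^*)\,p_x\to1$ as $t\to t_n^*$ within the rectangle.

Outside small fixed discs around the two zeros, regular perturbation theory applies. Near the upper zero, take $x$ as the independent variable on the half-strip $\mathrm{Re}\,x\le-X$, $|\mathrm{Im}\,x|\le\pi$. The equations are

$$\frac{dt}{dx}=\frac1{p_x},\qquad \frac{dh}{dx}=\frac{\lambda\omega\mu\sin\omega t}{p_x},$$

$$p_x=ie^{-x}\sqrt{1-2e^x-2e^{2x}(h+\lambda\mu\cos\omega t)}.$$

Fix $0<\gamma<\min(1,2-\eta)$. As long as $t$ is bounded and the square root is near $1$, we have $|dh/dx|\le C\lambda e^{(\gamma-1)\mathrm{Re}\,x}$. Hence both $e^{2x}(h-h_n)$ and $\lambda\mu e^{2x}$ are $O(\lambda e^{\gamma\mathrm{Re}\,x})$. For large $X$ and small $\lambda$, the two conditions therefore persist on the whole half-strip.

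Consequently $dt/dx$ differs from its value at $\lambda=0$ by $O(\lambda e^{\mathrm{Re}\,x})$. Integration gives a limit $t_n^*$, within $O(\lambda)$ of the unperturbed zero, and

$$t-t_n^*=-ie^x\,[1+O(e^{\gamma\mathrm{Re}\,x})].$$

This relation can be inverted on a lower half-disc about $t_n^*$ whose radius does not depend on $\lambda$. The claim follows.

For $z_O$, all the $t_n^*$ have the same height $\sigma_O=\sigma(-\omega^2/2)+O(\lambda)$. For $z_H$, the heights tend to $\sigma_O$ as $|n|\to\infty$. However, $z_H$ passes through $q>1$, where $h\ge-\omega^2/2+c\sqrt\lambda$. Its minimal height $\sigma_H$ is therefore smaller than $\sigma_O$, and is attained for finitely many $n$.

The rectangles cover the strip $|\mathrm{Im}\,t|\le\sigma_H$, so $\delta p$ is holomorphic there apart from finitely many boundary points. It decays exponentially along the strip, because $z_O$ is holomorphic in a wider strip and solutions depend smoothly on their data. Hence $Q_\tau$ is holomorphic in the open strip.

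Choose $t_n^*$ of minimal height, put $t=t_n^*-i\xi$, and let $\xi\downarrow0$. Finitely many terms of $Q_\tau$, and at least one, behave as $(1+o(1))/(-i\xi)$. The sum of the others stays bounded. So $Q_\tau$ is unbounded, and hence nonconstant. ∎

**Lemma 4.** *$L$ is nonconstant on every periodic orbit of $H_y$, and on the separatrix $H_y=0$.*

*Proof.* On an orbit of frequency $\Omega$, the analogue of Eq. (2) gives

$$p_y=\frac{2\Omega}{\zeta}\sum_{j\ge1}c_\Omega^{\,j}\sin j\varphi,\qquad 0<c_\Omega<1.$$

Every nonzero harmonic is present. Along this orbit, $L$ is the periodic correlation of $p_y$ with $Q_{2\pi/\Omega}$. It is nonconstant by Lemma 3.

On the separatrix, $p_y=2t/[\zeta(t^2+t_*^2)]$ with $t_*^{-2}=2D\zeta^2$. Its Fourier transform is nonzero almost everywhere. Its correlation with $\delta p\not\equiv0$ is therefore a nonzero function, and this function tends to zero at infinity. ∎

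### C. Constructing the diffusing orbits

From now on $\lambda$ is fixed, and constants may depend on it.

We first make a cutoff, which Sec. III D will show to be inactive. Replace $H_y$ by $\Theta(H_y)$, and replace $p_y$ in the coupling and in Eq. (8) by $\tilde p_y=\chi(H_y)p_y$. The smooth functions $\Theta,\chi$ satisfy:

- $\Theta(E)=E$ and $\chi(E)=1$ for $E\le1$;
- $\Theta'(E)>0$ for $E<2$;
- $\Theta'(E)=\chi(E)=0$ for $E\ge2$.

The CN vector fields now have bounded derivatives on $\mathbb R^2$. Let $g_t$ denote the free CN flow.

The derivatives of $g_t$ grow subexponentially, uniformly in $w$. Indeed, in the variables $(e^{-\zeta y},p_y)$ the set $\{H_y\le2\}$ has compact closure, and the flow and its linearization extend continuously to it. Each recurrent point lies on a periodic orbit of an integrable flow, or is an elliptic or nilpotent equilibrium. So all Lyapunov exponents vanish. For a continuous linear cocycle over a compact flow, the uniform growth rate equals the largest exponent of an ergodic measure [27]. Higher derivatives follow from the variational equations. In particular, $L$ is smooth with bounded derivatives.

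Divide time into blocks of $N$ field periods. Put $g=g_{NT}$ and $M=2\sup\|Dg^{\pm1}\|$. Use symplectic normal-form coordinates $(r,s)$ for the stroboscopic CH map, on a small square about its saddle, with $r$ unstable and $s$ stable.

For large $N$, the transverse homoclinic orbit gives two ways of returning to the square after one block. In branch $a=0$ the orbit stays near $z_O$. In branch $a=1$ it follows $z_H$, with the excursion in the middle of the block. We choose the time origin of $z_H$ so that its excursion occupies the block $[0,NT]$.

Each branch has Shilnikov's cross form [28], which persists for small $\varepsilon$ by the implicit function theorem:

$$r=\mathsf R_a(r',s)+O(\varepsilon),\qquad s'=\mathsf S_a(r',s)+O(\varepsilon),\qquad w'=g(w)+O(\varepsilon). \tag{9}$$

The pair $(\mathsf R_a,\mathsf S_a)$ maps the square into its interior, and each component has Lipschitz constant at most $\theta=O(\Lambda^{-N/3})$. The remainders are $O(\varepsilon)$ in $C^1$ as functions of $(r',s,w)$, uniformly in $w$. Since $M$ grows subexponentially, we can fix $N$ so that $\theta M\le1/12$.

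An *orbit with word* $\mathbf a$ is a sequence $(r_j,s_j,w_j)$ that uses branch $a_j$ in block $j$. Its CH motion remains close to $z_O$ or to a translate of $z_H$. For a small enough square and small $\varepsilon$, it therefore has property 1 of the theorem.

For two orbits with the same symbol in block $j$, write $\Delta r_j,\Delta s_j,\Delta w_j$ for the absolute differences. Equation (9) gives

$$\begin{aligned}
\Delta r_j,\ \Delta s_{j+1}&\le\theta(\Delta r_{j+1}+\Delta s_j)+C\varepsilon\Delta w_j,\\
\Delta w_{j+1}&\le M\Delta w_j+C\varepsilon(\Delta r_{j+1}+\Delta s_j),\\
\Delta w_j&\le M\Delta w_{j+1}+C\varepsilon(\Delta r_{j+1}+\Delta s_j).
\end{aligned} \tag{10}$$

**Lemma 5.** *For small $\varepsilon$ the following hold, with constants independent of the word lengths.*

*(a) If two orbits have $\Delta s_0=\Delta w_0=0$ and the same symbols before block $k$, then for $j\le k$*

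$$\Delta r_j+\Delta s_j\le C(2\theta)^{|k-j|},\qquad \Delta w_j\le C\varepsilon(2\theta)^{|k-j|}.$$

*The same bounds hold for $k\le j\le n$ if $\Delta r_n=\Delta w_n=0$ and the symbols agree from block $k$ onward.*

*(b) For each word $\mathbf a$ of length $n$, each $0\le k\le n$ and each $w\in\mathbb R^2$, there is exactly one orbit with $s_0=r_n=0$ and $w_k=w$. The map $w_0\mapsto w_k$ is a diffeomorphism with Jacobian $1+O(\varepsilon^2)$. The map $\Phi_{\mathbf a}:w_0\mapsto w_n$ preserves area exactly.*

*Proof.* (a) Suppose that $\Delta s_j\le\Delta r_j$ and $\Delta w_j\le4C\varepsilon\Delta r_j$, with $C$ as in Eq. (10). The first line of Eq. (10) gives $\Delta r_j,\Delta s_{j+1}\le2\theta\Delta r_{j+1}$. The second line then gives $\Delta w_{j+1}\le4C\varepsilon\Delta r_{j+1}$. The hypothesis thus propagates from $j=0$, and $\Delta r_k$ is bounded by the size of the square. The other assertion follows by backward induction, with $r$ and $s$ interchanged.

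(b) Given all the $(r_j,s_j)$, the last equation of (9) determines the $w_j$ from $w_k$. The first two equations then define a continuous self-map of a product of intervals. Brouwer's theorem gives an orbit.

For two such orbits, let $A$ and $B$ be the maxima over $j$ of $\Delta r_j+\Delta s_j$ and of $\Delta w_j$, each weighted by $(2M)^{-|j-k|}$. Equation (10) yields

$$B\le\Delta w_k+C'\varepsilon A,\qquad A\le6M\theta A+C'\varepsilon B.$$

Thus $A\le C''\varepsilon\Delta w_k$, which proves uniqueness. The same inequalities for the linearized equations give smooth dependence on $w$, with $\partial(r_k,s_k)/\partial w_k=O(\varepsilon)$.

The flow preserves $dr\wedge ds+dy\wedge dp_y$. On this two-parameter family of orbits, the first term vanishes at times $0$ and $n$. At time $k$ it is $O(\varepsilon^2)$ times the second term. This proves the statements about area. ∎

By part (a), the orbits with given $w_0$ converge uniformly as the word is lengthened. Their limits, for infinite words and $w_0\in\mathcal B$, form the family in the theorem. By part (b), for both finite and infinite words,

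$$\text{the probability density of }w_k\text{ is at most }2/|\mathcal B|. \tag{11}$$

### D. Role of the dissociation threshold

Let $\mathcal T=\{p_y^2\le20De^{-\zeta y},\ H_y\le1\}$. This set has finite area.

**Lemma 6.** *Consider the orbits above with $w_0\in\mathcal B$. As $\varepsilon\to0$, one has $\sup_tH_y\le o(1)$ uniformly, so the cutoff never acts. At each time, such an orbit either lies in $\mathcal E$ or has $w\in\mathcal T$. Property 2 of the theorem holds.*

*Proof.* We argue for as long as $H_y\le1$. The coordinate $Y=y+\varepsilon x$ satisfies $\dot Y=(1-\varepsilon^2)p_y$. Since $x$ is bounded, for small $\varepsilon$ we have

$$\dot p_y\ge-2D\zeta e^{-\zeta y}\ge-4D\zeta e^{-\zeta Y}.$$

Therefore $\dot I=\dot Y(\dot p_y+4D\zeta e^{-\zeta Y})$ has the sign of $p_y$ or vanishes.

It follows that $\mathcal E$ is forward invariant, and that $p_y^2\ge2I$ stays bounded away from zero there. This is property 2. Likewise $\{I>0,\ p_y<0\}$ is backward invariant. It is never visited, because $I<0$ initially. Outside $\mathcal E$ we thus have $I\le0$, which implies $w\in\mathcal T$.

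In $\mathcal E$ we have $p_y\ge ce^{-\zeta Y/2}$, so any prescribed length is reached in a bounded time. Also $|\dot H_y|=\varepsilon|p_xW'|\le C\varepsilon e^{-\zeta Y}$. Integrating with respect to $Y$ shows that $H_y$ changes by only $O(\varepsilon)$ after entry.

Finally, fix $0<\beta<1/2$ and suppose that $H_y$ reaches $\beta$ outside $\mathcal E$. Then $w$ lies in the compact set $\mathcal T\cap\{H_y=\beta\}$. Free orbits from this set reach $\{p_y>0,\ p_y^2/2-4De^{-\zeta y}>\beta/2\}$ in a bounded time. For small $\varepsilon$, the true orbit therefore enters $\mathcal E$ with $H_y=\beta+O(\varepsilon)$. Hence $\sup_tH_y\le\beta+C_\beta\varepsilon$, and $\beta$ is arbitrary. ∎

### E. Transport through the resonance network

It remains to prove Eq. (4). We adapt the usual $L^2$ dissipation argument for random iterations, which avoids following orbits through individual resonances. Suppose that Eq. (4) fails. Then there are sequences $K\to\infty$ and $\varepsilon\to0$ along which $\mathcal S_\varepsilon(K/\varepsilon^2)$ stays bounded away from zero. All limits below are taken along these sequences.

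*Step 1: a window with little dissipation.* Put $n_\varepsilon=\lfloor K/(NT\varepsilon^2)\rfloor$, and use random words of length $n=2n_\varepsilon$. Let $\rho_0$ be the uniform density on $\mathcal B$. Define

$$F_j(\mathbf a,w)=\mathbb E\big[\rho_0(\Phi_{\mathbf a}^{-1}w)\ \big|\ a_j,\dots,a_{n-1}\big],\qquad \|F\|^2=\mathbb E\int F^2dw.$$

Area preservation gives $\|F_0\|^2=1/|\mathcal B|$. Conditional expectations are orthogonal projections, so $\|F_i-F_j\|^2=\|F_i\|^2-\|F_j\|^2$ for $i<j$.

Divide $[0,n_\varepsilon]$ into windows of length $2\lfloor\sqrt K\rfloor$. There are at least $c\sqrt K/\varepsilon^2$ of them. In one window, with centre $k$, we therefore have

$$\|F_i-F_j\|^2\le C\varepsilon^2/\sqrt K=o(\varepsilon^2) \tag{12}$$

for all $i,j$ in the window.

By Eq. (11), after passing to a subsequence, the density of $w_k$ converges weak-$*$ in $L^\infty$ to some $\rho$. Infinite words give the same limit, by Lemma 5(a). For fixed $j$, the density of $w_{k+j}$ converges to $\rho\circ g^{-j}$. By Lemma 6, $\rho=0$ where $H_y>0$.

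*Step 2: $\rho$ is invariant under the Melnikov flow.* Write $X_F$ for the Hamiltonian vector field of a function $F(w)$. We show that

$$\int\rho\;X_L\!\cdot\!\nabla\phi\;dw=0\qquad\text{for all }\phi\in C_c^\infty(\mathbb R^2). \tag{13}$$

Fix integers $m>\ell$. Consider the words $\mathbf c\,0^m a\,0^m\,\mathbf b$, with the symbol $a$ in block $k$ and with $\mathbf c,\mathbf b$ random. Let $A$ and $B$ be the orbits with $a=0$ and $a=1$, and with the same $\mathbf c,\mathbf b,w_0$.

Also consider the orbits that begin at block $k-m$ with $s=0$, have the word $0^{2m+1}\mathbf b$, and end with $r_n=0$. By Lemma 5(b) they are parametrized by $w_n$. Let $\tilde A$ and $\tilde B$ be those with the same $w_n$ as $A$ and $B$, respectively. On this family define $\psi_{\mathbf b}(w_n)=\phi(w_k)$. The Jacobian bound gives $\int\psi_{\mathbf b}^2\le2\int\phi^2$.

Let $F^a_{\mathbf b}$ be the value of $F_{k-m}$ on the suffix $0^ma0^m\mathbf b$. Each of the two middle words has the fixed probability $2^{-2m-1}$, and $F_{k+m+1}$ depends only on $\mathbf b$. Equation (12) therefore gives $\mathbb E\int(F^1_{\mathbf b}-F^0_{\mathbf b})^2dw=o(\varepsilon^2)$. Area preservation and the Cauchy–Schwarz inequality now give

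$$\mathbb E\big[\phi(w_k(\tilde B))-\phi(w_k(\tilde A))\big]=\mathbb E\int(F^1_{\mathbf b}-F^0_{\mathbf b})\,\psi_{\mathbf b}\,dw=o(\varepsilon). \tag{14}$$

We next compute the left side directly. Measure time from the start of block $k$, and put $\hat w(t)=g_{-t}w(t)$. This variable obeys exactly

$$\frac{d\hat w}{dt}=-\varepsilon\,p_x(t)\,X_{\tilde p_y\circ g_t}(\hat w). \tag{15}$$

Lemma 5(a) provides three estimates:

- At $t=-\ell NT$, the values of $\hat w$ on $A$ and $B$ differ by $O(\varepsilon(2\theta M)^\ell)$.
- At $t=\ell NT$, the same bound holds for $B$ and $\tilde B$.
- At $t=0$, the values on $A$ and $\tilde A$ differ by $O(\varepsilon(2\theta)^m)$.

Now compare with the uncoupled orbits using Eq. (9). For $|t|\le\ell NT$, the CH motion on $A$ and $\tilde B$ is within $C_\ell[(2\theta)^m+\varepsilon]$ of $z_O$. On $B$ it is equally close to $z_H$.

Integrate Eq. (15) backward along $A$ from $0$ to $-\ell NT$, forward along $B$ to $\ell NT$, and backward along $\tilde B$ to $0$. The momenta combine into $\delta p=p_H-p_O$, and we obtain

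$$w_k(\tilde B)-w_k(\tilde A)=-\varepsilon\,\big[X_L(w_k(A))+e\big]. \tag{16}$$

The error $e$ tends to zero uniformly when we let $\varepsilon\to0$, then $m\to\infty$, and then $\ell\to\infty$.

Changing the symbols from block $k-m$ onward changes $w_k$ by at most $C_m\varepsilon$, by Lemma 5(a) and Eq. (9). Hence the law of $w_k(A)$ also converges to $\rho$. Substituting Eq. (16) into Eq. (14) and dividing by $\varepsilon$ proves Eq. (13).

The same argument applies at block $k+j$ for each fixed $j$. Therefore, in the sense of distributions,

$$X_{L\circ g^j}\cdot\nabla\rho=0\qquad(j=0,1,2,\dots). \tag{17}$$

*Step 3: $\rho$ vanishes.* Use CN action-angle variables $(J,\varphi)$ on $\mathcal B$ with its centre removed. The map $g$ advances $\varphi$ by $NT\Omega_{CN}(J)$, and $\Omega_{CN}'\neq0$. Write $\varphi_j$ for the angle after $j$ steps.

At a given point, the Jacobian determinant of $(L\circ g^i,L\circ g^j)$ is, up to sign,

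$$(j-i)\,NT\,\Omega_{CN}'\;\partial_\varphi L(J,\varphi_i)\;\partial_\varphi L(J,\varphi_j)+O(1).$$

Suppose that $\partial_\varphi L(J,\varphi_i)\ne0$ for some $i\geq 0$. By recurrence we can choose a large $j$ with $\varphi_j$ near $\varphi_i$, and the determinant is then nonzero. Two of the fields in Eq. (17) are independent, so $\rho$ is constant near that point.

The remaining points have their entire forward orbit in $\{\partial_\varphi L=0\}$. On each circle $J=\text{const}$, $L$ is analytic, and it is nonconstant by Lemma 4. So $\partial_\varphi L$ has finitely many zeros on the circle. The remaining points therefore lie on the countably many resonant circles, finitely many on each. A countable set cannot disconnect a plane domain. Hence $\rho$ equals a single constant almost everywhere on $\mathcal B$.

By Lemma 4 again, $X_L$ crosses the separatrix transversally at some point. In a flow box there, $\rho$ is constant along the flow lines of $X_L$, and it vanishes on the unbound side. The constant is therefore zero, and $\rho=0$.

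*Step 4: conclusion.* By Lemma 6, $\mathcal S_\varepsilon(K/\varepsilon^2)$ is at most the probability that $w_k\in\mathcal T$. Since $\mathcal T$ has finite area, this probability tends to $\int_{\mathcal T}\rho=0$. This contradiction proves the theorem. ∎

### F. Interpretation in frequency ratio space

In the plane $(\Omega_{CH}/\omega,\Omega_{CN}/\omega)$ of Ref. [4], a dissociating trajectory of the family stays in a vertical strip of width $O(\sqrt\lambda)$ about $\Omega_{CH}/\omega=1$. It travels down the strip to $\Omega_{CN}=0$. On the way it crosses every resonance line and every noble line of $\Omega_{CN}/\omega$ or $\Omega_{CN}/\Omega_{CH}$ that lies between its endpoints.

The ensemble also cannot accumulate at a special value of $\Omega_{CN}/\omega$. Since $\Omega_{CN}$ is linear in the action, Eq. (11) gives

$$\mathrm{Prob}\{\Omega_{CN}\in\mathcal I\}\le\frac{2|\mathcal I|}{\zeta\sqrt{2D}}$$

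for every interval $\mathcal I$, at the end of every block. The bound does not depend on the arithmetic of the frequencies in $\mathcal I$.

## IV. Conclusions, challenges and future directions

We have proved that a weak monochromatic field and weak IVR together dissociate the model of Ref. [4], from states that neither can dissociate alone. The bond that breaks is the undriven one, however strong it is. The responsible structure is a horseshoe in the primary mode-field resonance. Its poles in complex time guarantee energy exchange with every bound orbit of the other mode and with its separatrix.

The theorem has definite limits, which suggest the following questions.

1. **Does the mechanism persist at molecular parameters?** The admissible $\varepsilon$ depends on $\lambda$ and is not estimated here. It should be expected to be very small. The theorem does not cover the HCN value $\varepsilon\approx0.2$ or the field strength of Ref. [4]. Nor does it describe the CH dissociation observed there, or exclude partial noble barriers at that coupling.

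2. **How large is the dissociating set?** The corollary gives positive phase space volume. The probability in Eq. (4), however, refers to a Cantor family of CH initial conditions. Useful bounds on the yield from a smooth ensemble remain to be found.

3. **What is the sharp time scale?** Since $|\dot H_y|\le C\varepsilon$ along the channel, dissociation from a fixed depth takes a time of at least $c/\varepsilon$. We have not shown that the exponent 2 in Eq. (4) is optimal.

4. **Are the exceptional parameters real?** Apart from the condition $\mu_1\ne0$, they enter only through Lemma 1. For a specified dipole and small $\lambda$, the conclusions hold as soon as $\Delta\not\equiv0$.

5. **What survives quantization?** The chaotic layer used here is exponentially thin, so a quantum counterpart is more plausible at stronger fields.
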